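\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\m}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Symmetric square $L$-functions on $\GL(3)$]{The first moment of symmetric square $L$-functions on $\GL(3)$: a short proof}
\author{Claude}
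\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer and Comtat evaluated the twisted first moment of symmetric square $L$-functions on $\GL(3)$ of prime level with a power saving. We give a shorter proof of their theorem. All oldforms, cuspidal or Eisenstein, are controlled by one local inequality, which comes from the double transitivity of $\GL_3(\F_p)$ on the projective plane. No basis has to be constructed. On the Kloosterman side only the zero frequency of Poisson summation matters, and it is bounded by quadratic Gau{\ss} sums.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The twisted first moment}

Let $p$ be an odd prime, and let $\mathcal{B}(p)$ be the set of cuspidal automorphic representations of $\PGL(3)$ over $\Q$ that have conductor $p$ and are spherical at infinity. These are the Maa{\ss} newforms for the group $\Gamma_0(p)$ of matrices in $\SL_3(\Z)$ with last row $(0,0,*)$ modulo $p$. About $p^2$ of them have bounded spectral parameter $\mu_\pi$, and
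\begin{equation}\label{quot}
L(s,\pi,\sym)=L(s,\pi\times\pi)/L(s,\tilde\pi)
\end{equation}
has degree $6$ and conductor $p^3$. Since the Euler factor at $2$ might have a pole at $s=1/2$, Blomer and Comtat \cite{BC} work with
$$L^*(s,\pi,\sym)=L^{(2)}(s,\pi,\sym)/L_2(s,\tilde\pi,\sym),$$
where superscripts indicate omitted Euler factors. The purpose of this paper is to simplify the proof of their main result.

\begin{theorem}[Blomer--Comtat]\label{thm1}
Let $0<\delta<1/4$. There are $A_0,B>0$, depending only on $\delta$, for which the following holds. If $h$ lies in the class $\mathcal{H}(A_0)$ of Definition \ref{def1}, $p$ is an odd prime and $\m_1,\m_2\in\N$ are coprime to $2p$, then
$$\sum_{\pi\in\mathcal{B}(p)}A_\pi(\m_1,\m_2)\frac{L^*(1/2,\pi,\sym)}{L(1,\pi,\Ad)}h(\mu_\pi)=\delta_{\substack{\m_1=\square\\ \m_2=\square}}\frac{Cp^2}{(\m_1\m_2^2)^{1/4}}+O_{h,\delta}\big(p^{2-\delta}(\m_1\m_2)^B\big).$$
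The constant $C$ depends only on $h$ and is given by \eqref{C}.
\end{theorem}

In \cite{BC} this is stated for some $\delta>0$, proved with $\delta=1/5$, and applied to non-vanishing and to lower bounds for higher moments. The limit $1/4$ is already visible in the estimates there. Linn \cite{Lin} has since obtained an analogue in the spectral aspect.

We keep the framework of \cite{BC}: an unbalanced approximate functional equation adapted to the places $2$ and $\infty$, a formula for the root number in terms of $A_\pi(p,p)$, the Kuznetsov formula, and Poisson summation. We replace the two longest parts of the argument.

The first is the treatment of oldforms. In \cite{BC} one parametrizes the Eisenstein series of level $p$, computes Gram matrices for three kinds of oldforms, orthonormalizes, and finds cancellation in the contribution of each basis vector. The later works \cite{SW, WW} use the same bases. Here Proposition \ref{old} takes the place of all this, and it is strong enough for the oldforms to be estimated in the region of absolute convergence.

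The second is the treatment of the Kloosterman terms. In \cite{BC} this needs the bounds of Weil, Larsen and Bombieri, the K{\i}ral--Nakasuji decomposition, and an analysis of the dual sums after Poisson summation. We observe that the summation variable exceeds the modulus times the archimedean oscillation, so that only the mean value of the Kloosterman sum is relevant. One of its arguments runs over squares, and the torus action transfers squares to other arguments. The mean value then splits into Gau{\ss} sums (Lemma \ref{mean}).

No result proved in \cite{BC} is assumed. Like that paper, we quote the Kuznetsov formula with bounds for its integral transforms, Banks' holomorphy theorem, and standard facts about newvectors and $L$-values at $s=1$. We also use three general results on $\GL(n)$: the invariance of the Kirillov inner product, the norm formula \eqref{norm}, and the Rankin--Selberg bound \eqref{RS}. The next two subsections contain the local statements needed for the proof.

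\subsection{Fourier coefficients and symmetric square $L$-functions}

The coefficients $A_\pi(m_1,m_2)$ are multiplicative. For a prime $\ell$, the number $A_\pi(\ell^i,\ell^j)$ is the Schur polynomial $s_{(i+j,i,0)}$ in the parameters of $L_\ell(s,\pi)$, padded with zeros. For arguments coprime to $p$ we have
$$A_\pi(m_2,m_1)=\overline{A_\pi(m_1,m_2)}=A_{\tilde\pi}(m_1,m_2).$$
We write $L_\infty(s,\pi)=\prod_j\Gamma_\R(s-\mu_{\pi,j})$ with $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. By \cite{KS}, the parameters at $\ell$ have modulus at most $\ell^{5/14}$, and $|\Re\mu_{\pi,j}|\le5/14$. In particular $A_\pi(m_1,m_2)\ll m_1m_2$ and $L_p(1,\pi,\Ad)\ll1$. Littlewood's identity $\sum_\lambda s_{2\lambda}(x)=\prod_{i\le j}(1-x_ix_j)^{-1}$, see \cite[I.5]{Ma}, gives
\begin{equation}\label{D}
\mathcal{D}_\pi(s):=\sum_{(bc,2p)=1}\frac{A_\pi(b^2,c^2)}{(b^2c)^s}=\frac{L^{(2p)}(s,\pi,\sym)}{\zeta^{(2p)}(3s)}.
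\end{equation}
The following facts at $p$ are known, cf.\ \cite[Section 2]{BC} and \cite[Section 3]{SW}. We include the short proof.

\begin{lemma}\label{ram}
Let $\pi_p$ be an irreducible unitary generic representation of $\PGL_3(\Q_p)$ of conductor $p$.

{\rm (a)} We have $|A_\pi(p^i,p^j)|\le(j+1)p^{-i/2}$ and $\sum_{i,j\ge0}|A_\pi(p^i,p^j)|^2p^{-2i-j}=L_p(1,\pi,\Ad)$.

{\rm (b)} The factor $L_p(s,\pi,\sym)$ is holomorphic for $\Re s>0$ and equals $1+O(1/p)$ for $\Re s\ge1$. The corresponding epsilon factor is $\epsilon_\pi p^{3(1/2-s)}$, and
\begin{equation}\label{root}
\epsilon_{\tilde\pi}=p^{-1/2}-p^{1/2}A_\pi(p,p).
\end{equation}
\end{lemma}

\subsection{Oldforms without a basis}

Let $\pi_p$ be any irreducible unitary generic representation of $\PGL_3(\Q_p)$, in its Whittaker model for an additive character $\psi$ of conductor $\Z_p$. Embed $\GL(2)$ in the upper left corner, and let $N_2$ be its upper unipotent subgroup. By a theorem of Bernstein \cite{Be}, the inner product $\int_{N_2\backslash\GL_2(\Q_p)}W\overline{W'}$ is invariant under $\GL_3(\Q_p)$. If $W$ is fixed by $\GL_2(\Z_p)$, the Iwasawa decomposition gives
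\begin{equation}\label{kir}
\|W\|^2=\sum_{i\in\Z,\ j\ge0}\frac{|a_W(i,j)|^2}{p^{2i+j}},\qquad a_W(i,j):=p^{i+j}W\big(\mathrm{diag}(p^{i+j},p^i,1)\big).
\end{equation}
Let $K_0\subseteq\GL_3(\Z_p)$ be defined by the same congruences as $\Gamma_0(p)$. In our application of the Kuznetsov formula, the $K_0$-fixed vectors enter only through
$$\kappa_\pi(i,j):=\sum_Wa_W(i,j)\overline{a_W(0,0)},$$
where $W$ runs over any orthonormal basis of $\pi_p^{K_0}$. For conductor $p$ this space is spanned by the newvector, which has $a_W(i,j)=A_\pi(p^i,p^j)$ by \cite[Theorem 4.1]{Mi}. In that case Lemma \ref{ram}(a) shows
\begin{equation}\label{new}
L_p(1,\pi,\Ad)\,\kappa_\pi(i,j)=A_\pi(p^i,p^j).
\end{equation}
In general we have the following bound.

\begin{prop}\label{old}
For all $j\ge0$ we have $|\kappa_\pi(0,j)|\le p^{j/2}$ and $|\kappa_\pi(1,j)|\le p^{(j-1)/2}$.
\end{prop}

The second inequality saves $p^{3/2}$ over what \eqref{kir} gives directly. The advantage of summing over the oldvectors before estimating is also exploited in \cite{WW}, by means of the inverse Gram matrix.

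\section{Local computations}

\textbf{Proof} of Lemma \ref{ram}. The Weil--Deligne representation $\rho$ of $\pi_p$ has determinant $1$ and conductor exponent $1$. If inertia acted non-trivially, its invariants would have codimension exactly one, and the determinant would be ramified. So inertia acts trivially and the monodromy has rank one. Hence $\rho=\chi\Sp_2\oplus\chi^{-2}$, where $\chi$ is unramified and $\Sp_k$ is the self-dual special representation of dimension $k$. By unitarity, $z=\chi(p)$ has modulus $1$. We have
$$\sym\rho=\chi^2\Sp_3\oplus\chi^{-1}\Sp_2\oplus\chi^{-4},\qquad \Ad\,\rho=\Sp_3\oplus\chi^3\Sp_2\oplus\chi^{-3}\Sp_2\oplus1.$$
By \cite[\S4.1]{Ta}, the $L$-factor and the epsilon factor of $\chi^r\Sp_k$ are
$$(1-z^rp^{-s-(k-1)/2})^{-1}\qquad\text{and}\qquad(-z^rp^{1/2-s})^{k-1}.$$
Thus $L_p(s,\pi)$ has parameters $x_1=zp^{-1/2}$ and $x_2=z^{-2}$, and $A_\pi(p^i,p^j)=(x_1x_2)^i\sum_{r=0}^jx_1^rx_2^{j-r}$. This gives the bound in (a). By Cauchy's identity the sum in (a) equals
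$$\prod_{k,l\le2}(1-x_k\overline{x_l}/p)^{-1}=\zeta_p(2)\,|1-z^3p^{-3/2}|^{-2}\,\zeta_p(1)=L_p(1,\pi,\Ad).$$
The parameters of $L_p(s,\pi,\sym)$ are $z^2p^{-1}$, $z^{-1}p^{-1/2}$, $z^{-4}$, and $\epsilon_\pi=-z^3$. Finally \eqref{root} follows from $\epsilon_{\tilde\pi}=-z^{-3}$ and $A_\pi(p,p)=p^{-1}+z^{-3}p^{-1/2}$. \qed

\medskip

\textbf{Proof} of Proposition \ref{old}. Put $W_0=\sum_W\overline{W(1)}\,W$. Then $\kappa_\pi=a_{W_0}$, and $\langle W,W_0\rangle=W(1)$ for every $W\in\pi_p^{K_0}$. By \eqref{kir} we have $\|W_0\|^2=W_0(1)\le\|W_0\|$. So $\|W_0\|\le1$, and the first inequality follows from \eqref{kir}.

Let $U$ be the group of matrices $u=\left(\begin{smallmatrix}1&&x\\&1&y\\&&1\end{smallmatrix}\right)$ with $x,y\in p^{-1}\Z_p$, and write $W^U$ for the average of $W$ over $U$. For $g=\mathrm{diag}(p^{i+j},p^i,1)$ we have $W(gu)=\psi(p^iy)W(g)$, and hence
\begin{equation}\label{U}
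a_{W^U}(i,j)=\delta_{i\ge1}\,a_W(i,j).
\end{equation}
Let $t=\mathrm{diag}(1,1,p)$. The group $K'=t\,\GL_3(\Z_p)\,t^{-1}$ contains both $K_0$ and $U$. Through $k\mapsto t^{-1}kt$ it acts doubly transitively on the $p^2+p+1$ points of $\mathbb{P}^2(\F_p)$. The point $[0:0:1]$ has stabilizer $K_0$, and its $U$-orbit has $p^2$ elements. We may therefore index the $K'$-translates of $W_0$ as $W_P$ with $P\in\mathbb{P}^2(\F_p)$, and $W_0^U$ is the mean of $p^2$ of them.

The vector $\sum_PW_P$ is fixed by $K'$. By \eqref{U} it vanishes at $1$, so it is orthogonal to $W_0$. By double transitivity all inner products $\langle W_P,W_{P'}\rangle$ with $P\ne P'$ are equal, and hence they equal $-\|W_0\|^2/(p^2+p)$. Consequently
$$\|W_0^U\|^2=\frac1{p^2}\Big(1-\frac{p^2-1}{p^2+p}\Big)\|W_0\|^2\le p^{-3}.$$
As $\GL_2(\Z_p)$ normalizes $U$, we can apply \eqref{kir} to $W_0^U$. With \eqref{U} this gives $|\kappa_\pi(1,j)|^2p^{-2-j}\le p^{-3}$. \qed

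\section{The Kuznetsov formula}

\subsection{Test functions and their transforms}

Spectral parameters lie in the plane $\mu_1+\mu_2+\mu_3=0$ in $\C^3$. We use the class of test functions from \cite{BC}.

\begin{defi}\label{def1}
The class $\mathcal{H}(A_0)$ consists of the symmetric functions $h(\mu)$ that are holomorphic and rapidly decaying in the tube $|\Re\mu_j|\le A_0$ and vanish on the lines
$$\mu_i-\mu_j=k\quad(i<j,\ k\text{ odd}),\qquad\tfrac12+\mu_i+\mu_j=k\quad(i\le j,\ k\text{ even})$$
with $|k|\le A_0$.
\end{defi}

Let $\mathcal{T}$ be the Fr\'echet space of symmetric holomorphic functions $H$ on the tube $|\Re\mu_j|<A_0/2$ that vanish on the first of these two families of lines and have finite norms $\|H\|_k=\sup(1+\|\mu\|)^k|H(\mu)|$ for all $k$.

The Kuznetsov formula attaches to $H\in\mathcal{T}$ three transforms $\Phi_4(y)$, $\Phi_5(y)$, $\Phi_6(y_1,y_2)$, which are integrals of $H$ against kernels independent of the level. We write $\Phi(\,\cdot\,;H)$ when necessary. The kernels will play no role, and we only need the estimates of \cite[Lemmas 2.4, 2.5]{BL}, in their corrected form which is also recorded in \cite[Section 3]{SW}. For fixed $j\ge0$ and $A,\eps>0$, and sufficiently large $A_0$, they read
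\begin{align}
y^j\Phi_4^{(j)}(y),\ y^j\Phi_5^{(j)}(y)&\ll|y|^{j/3}\min(|y|^A,|y|^{-1/6+\eps}),\label{BL1}\\
y_2^j\partial_{y_2}^j\Phi_6(y_1,y_2)&\ll(1+|y_2|^{1/2}+|y_2|^{1/3}|y_1|^{1/6})^j,\label{BL2}\\
\Phi_6(y_1,y_2)&\ll\min(|y_1^2y_2|,|y_1y_2^2|)^A(1+|y_1|+|y_2|)^\eps.\label{BL3}
\end{align}
We put them into a homogeneous shape.

\begin{lemma}\label{phi}
Write $T=|y|^{1/3}$, $T_1=|y_1^2y_2|^{1/3}$ and $T_2=|y_1y_2^2|^{1/3}$. Fix $j\ge0$, $a>-1/2$ and $a_1,a_2>0$. If $A_0$ and then $k$ are sufficiently large, we have
$$(y\partial_y)^j\Phi_4(y),\ (y\partial_y)^j\Phi_5(y)\ll\|H\|_kT^{a+j},\qquad(y_2\partial_{y_2})^j\Phi_6(y_1,y_2)\ll\|H\|_kT_1^{a_1}T_2^{a_2+j}.$$
\end{lemma}

\textbf{Proof.} By the uniform boundedness principle we may fix $H$. The first bound follows from \eqref{BL1}. Note that $|y_1|=T_1^2/T_2$ and $|y_2|=T_2^2/T_1$. For $j=0$ the second bound follows from \eqref{BL2} if $T_1,T_2\ge1$, and from \eqref{BL3} otherwise. For $j\ge1$ we apply Landau's inequality $\|g^{(j)}\|_\infty^2\ll\|g\|_\infty(\|g\|_\infty+\|g^{(2j)}\|_\infty)$ to $g(t)=\Phi_6(y_1,e^ty_2)$ on $[-1,1]$. The bracket in \eqref{BL2} equals $1+T_2T_1^{-1/2}+T_2^{1/2}$, so that
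$$g^{(j)}(0)\ll T_1^{a_1}T_2^{a_2+j}\min(1,T_1)^{-j}\min(1,T_2)^{-j}$$
for any fixed $a_1,a_2>0$. It remains to increase $a_i$ by $j$ whenever $T_i<1$. \qed

\subsection{Kloosterman sums}

The two sums in the formula are
$$\tilde S(r,m_1,m_2;D,dD)=\sum_{\substack{x\bmod D,\ y\bmod dD\\(x,D)=(y,d)=1}}e\Big(\frac{rx+m_1\bar xy}{D}+\frac{m_2\bar y}{d}\Big)$$
and
$$S^{(N)}(r_1,r_2,m_1,m_2;D_1,D_2)=\sum e\Big(\frac{r_1B_1+m_1(Y_1D_2-Z_1B_2)}{D_1}+\frac{r_2B_2+m_2(Y_2D_1-Z_2B_1)}{D_2}\Big).$$
The latter runs over $B_i,C_i$ modulo $D_i$ with
$$(B_i,C_i,D_i)=1,\qquad N\mid B_1,\qquad D_1C_2+B_1B_2+D_2C_1\equiv0\pmod{D_1D_2},$$
and $Y_iB_i+Z_iC_i\equiv1\pmod{D_i}$. Put $g=(D_1,D_2)$. At most $D_1D_2\tau(g)/g$ pairs $(B_1,B_2)$ satisfy the necessary condition $g\mid B_1B_2$, and each admits at most $g$ pairs $(C_1,C_2)$. Thus
\begin{equation}\label{triv}
S^{(N)}\text{ has at most }D_1D_2\,\tau((D_1,D_2))\text{ terms.}
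\end{equation}
We need cancellation in $\tilde S$ only when $m_1d=n_2D$ for some $n_2\in\N$. Then its summand depends on $y$ modulo $d$, and
\begin{equation}\label{short}
\tilde S(r,m_1,m_2;D,dD)=D\sideset{}{^*}\sum_{x\bmod D}\ \sideset{}{^*}\sum_{y\bmod d}e\Big(\frac{rx}{D}+\frac{n_2\bar xy}{d}+\frac{m_2\bar y}{d}\Big).
\end{equation}

The first lemma removes the prime $p$. Special cases appear in \cite{BBM, BC}.

\begin{lemma}\label{ppart}
{\rm (a)} If $m_1d=n_2D$ and $p\nmid rm_1n_2$, then
$$\tilde S(r,pm_1,pm_2;pD,pdD)=-p\,\delta_{p\nmid d}\,\tilde S(r,m_1,m_2;D,dD).$$

{\rm (b)} If $p\nmid r_2d_1$, then $S^{(p)}(r_1,r_2,m_1,m_2;pd_1,pd_2)$ vanishes for $p\mid m_1d_2$, and otherwise it equals $p\,S^{(1)}(\bar pr_1,\bar pr_2,m_1,m_2;d_1,d_2)$.
\end{lemma}

\textbf{Proof.} (a) Write the left side as in \eqref{short}, and sum $e(rx/(pD))$ over the units $x$ modulo $pD$ in a given class modulo $D$. If $p\mid d$, then $p\mid D$ and the result is $0$. Otherwise it is $-e(r\bar px/D)$, and we substitute $(x,y)\mapsto(px,py)$.

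(b) Write $pd_2=p^ld_2'$ with $p\nmid d_2'$. By twisted multiplicativity \cite[Lemma 6]{BBM} the sum equals
$$S^{(p)}(r',r,m_1,m_2;p,p^l)\,S^{(1)}(\bar p^2p^lr_1,\bar p^{2l}pr_2,m_1,m_2;d_1,d_2')$$
for certain $r,r'$ with $p\nmid r$. In the first factor $B_1=0$, $p\nmid C_1$ and $C_2=-p^{l-1}C_1$, and the summand is
$$e\Big(-\frac{m_1\bar C_1B_2}{p}+\frac{rB_2}{p^l}+\frac{m_2Y_2}{p^{l-1}}\Big).$$
If $l=1$, then $B_2$ is unrestricted and the sum is $p\,\delta_{p\nmid m_1}$. If $l\ge2$, then $B_2$ runs over units and we can take $Y_2=\bar B_2$. The shift $B_2\mapsto B_2+p^{l-1}$ multiplies the sum by $e(r/p)\neq1$, so it vanishes. \qed

\medskip

The second lemma is our only non-trivial estimate for exponential sums. We write $\E_c$ for the mean of a periodic function over the odd integers $c$. Averaging Kloosterman sums over a torus is an idea of Stevens \cite{St}, and the underlying symmetries go back to \cite[Section 4]{BFG}.

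\begin{lemma}\label{mean}
{\rm (a)} If $m_1d=n_2D$ and $r\ne0$, then
$$\E_c\,\frac{\tilde S(r,m_1,c^2;D,dD)}{dD^2}\ll|rn_2|^{1/2}(d^2D)^{-1/2+\eps}.$$

{\rm (b)} We have
$$\E_c\,\frac{S^{(1)}(r_1,r_2,m_1,c^2;d_1,d_2)}{d_1d_2}\ll(r_2,d_2)^{1/2}(d_1,d_2)\,d_2^{-1+\eps}.$$
\end{lemma}

\textbf{Proof.} If $\theta\in\Q$ has denominator $q$, then the mean of $e(\theta v^2)$ over the integers $v$ coprime to any given number is $O_\eps(q^{-1/2+\eps})$. Indeed, the mean factors over the prime powers $q'\,\|\,q$, and each local sum is a quadratic Gau{\ss} sum or a difference of two such sums, each of modulus at most $\sqrt{2q'}$.

(a) For $v,w$ coprime to $2dD$ substitute $(x,y,c)\mapsto(w^2x,v^2w^2y,vwc)$. The summand in \eqref{short} becomes
$$e\Big(\frac{rx}{D}w^2\Big)\,e\Big(\frac{n_2\bar xy}{d}v^2\Big)\,e\Big(\frac{\bar y}{d}c^2\Big).$$
The three fractions have denominators at least $D/|r|$, $d/n_2$ and $d$. Average over $w,v,c$ and sum trivially over $x,y$.

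(b) For $w$ coprime to $2d_1d_2$, multiply $B_2,C_1,C_2$ by $w^2$, multiply $Y_2,Z_1,Z_2$ by $\bar w^2$, and multiply $c$ by $w$. This shows that the mean is unchanged if $r_2$ is replaced by $r_2w^2$. The summand then depends on $w$ and $c$ through
$$e\Big(\frac{r_2B_2}{d_2}w^2\Big)\,e\Big(\frac{B_2'}{d_2}c^2\Big),\qquad B_2'=Y_2d_1-Z_2B_1.$$
The summation conditions imply $B_2B_2'\equiv d_1(Y_2B_2+Z_2C_2)\equiv d_1\pmod{d_2}$. Hence $(B_2,d_2)$ and $(B_2',d_2)$ both divide $(d_1,d_2)$. Average over $w,c$ and apply \eqref{triv}. \qed

\subsection{The spectral side}

For $N\in\{1,p\}$ let $\mathcal{X}(N)$ be the set of generic representations in the spectral decomposition of $L^2(\Gamma_0(N)\backslash\SL_3(\R)/\mathrm{SO}(3))$, where the quotient has volume $1$. Then
$$\mathcal{X}(p)=\mathcal{B}(p)\sqcup\mathcal{E}(p)\sqcup\mathcal{X}(1).$$
Here $\mathcal{E}(p)$ consists of the representations $\sigma|\cdot|^{it}\boxplus|\cdot|^{-2it}$ with $t\in\R$ and $\sigma$ a spherical cuspidal representation of $\PGL(2)$ of conductor $p$. (The proof of Lemma \ref{ram} excludes ramified characters from the inducing data.) The measure $d\pi$ is counting measure on the cuspidal data times a fixed multiple of Lebesgue measure on the continuous parameters, if there are any.

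We quote the Kuznetsov formula with the Kloosterman sums of \cite[Theorem 6]{BBM} and the archimedean transforms of \cite{Bu}, \cite[Section 2]{BL}. For $m,n\in\N^2$, $H\in\mathcal{T}$ and large $A_0$, it states that
\begin{equation}\label{kuz}
\int_{\mathcal{X}(N)}H(\mu_\pi)\sum_fA_f(m)\overline{A_f(n)}\,d\pi=[\SL_3(\Z):\Gamma_0(N)]\,\mathcal{K}_N(m,n;H).
\end{equation}
Here $f$ runs over any orthonormal basis of the forms of level $N$ in $\pi$, and the Fourier coefficients $A_f$ refer to the $L^2$-normalized archimedean Whittaker function. On the right, $\mathcal{K}_N=\Delta+\Sigma_4+\Sigma_5+\Sigma_6$ with
\begin{align*}
\Delta&=\delta_{m=n}\int_{\Re\mu=0}H(\mu)\,d_{\rm spec}\mu,\\
\Sigma_4&=\sum_\pm\sum_{\substack{ND_2\mid D_1\\m_2D_1=n_1D_2^2}}\frac{\tilde S(\mp n_2,m_2,m_1;D_2,D_1)}{D_1D_2}\Phi_4\Big(\pm\frac{m_1m_2n_2}{D_1D_2}\Big),\\
\Sigma_5&=\sum_\pm\sum_{\substack{N\mid D_1\mid D_2\\m_1D_2=n_2D_1^2}}\frac{\tilde S(\pm n_1,m_1,m_2;D_1,D_2)}{D_1D_2}\Phi_5\Big(\pm\frac{m_1m_2n_1}{D_1D_2}\Big),\\
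\Sigma_6&=\sum_{\eta_1,\eta_2=\pm1}\sum_{N\mid D_1,D_2}\frac{S^{(N)}(\eta_2n_2,\eta_1n_1,m_1,m_2;D_1,D_2)}{D_1D_2}\Phi_6\Big(-\frac{\eta_2m_1n_2D_2}{D_1^2},-\frac{\eta_1m_2n_1D_1}{D_2^2}\Big),
\end{align*}
and $d_{\rm spec}\mu$ is a fixed positive multiple of the Plancherel measure. Moving the complex conjugation in \eqref{kuz} to the other coefficient amounts to replacing $H(\mu)$ by $H(-\mu)$ in the transforms, which does not affect Lemma \ref{phi}.

By uniqueness of Whittaker models, the forms $f$ of level $p$ in $\pi$ correspond to the vectors $W\in\pi_p^{K_0}$ through $A_f(p^ir_1,p^jr_2)=a_W(i,j)A_\pi(r_1,r_2)$ for $p\nmid r_1r_2$. By Schur's lemma the norms of $f$ and $W$ are proportional, and the factor is known. Let $\mathcal{L}(\pi)$ be the leading Laurent coefficient of $L(s,\pi,\Ad)=L(s,\pi\times\tilde\pi)/\zeta(s)$ at $s=1$. After absorbing absolute constants into the normalizations in \eqref{kuz}, we have
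\begin{equation}\label{norm}
\|f\|^2=\frac{\zeta_p(3)}{\zeta_p(1)}\,\frac{\mathcal{L}(\pi)}{L_p(1,\pi,\Ad)}\,\|W\|^2.
\end{equation}
For cusp forms this is Rankin--Selberg theory \cite[\S4]{JS}. It extends to Eisenstein series by the unitarity of the Jacquet integral \cite[Proposition A.2]{FLO}; see \cite[Section 4]{JN}, and \cite[Section 3]{SW} for the factor at $p$. For $f$ of level one it is the familiar formula $\|f\|^2=\mathcal{L}(\pi)|A_f(1,1)|^2$.

Put $d^*\pi=d\pi/\mathcal{L}(\pi)$. Since $(p^2+p+1)\zeta_p(3)/\zeta_p(1)=p^2$, we obtain for $p\nmid r_1r_2n_1n_2$ that
\begin{equation}\label{kuz2}
\int_{\mathcal{X}(p)}H(\mu_\pi)\,L_p(1,\pi,\Ad)\kappa_\pi(i,j)\,A_\pi(r)\overline{A_\pi(n)}\,d^*\pi=p^2\,\mathcal{K}_p\big((p^ir_1,p^jr_2),n;H\big).
\end{equation}

\begin{lemma}\label{mass}
For sufficiently large $k$, the integrals of $(1+\|\mu_\pi\|)^{-k}\,d^*\pi$ over $\mathcal{B}(p)$, $\mathcal{E}(p)$ and $\mathcal{X}(1)$ are $O(p^2)$, $O(p^{1+\eps})$ and $O(1)$, respectively.
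\end{lemma}

\textbf{Proof.} For $R\ge1$ let
$$H(\mu)=e^{(\mu_1^2+\mu_2^2+\mu_3^2)/R^2}\prod_{i<j}\ \prod_{\substack{1\le l\le A_0\\l\text{ odd}}}\big(l^2-(\mu_i-\mu_j)^2\big).$$
A non-tempered $\mu_\pi$ is a permutation of $(x+it,-x+it,-2it)$ with $|x|\le5/14$. Hence $H(\mu_\pi)\ge0$ always, and $H(\mu_\pi)\gg1$ for $\|\mu_\pi\|\le R$. For $m=n=(1,1)$, Lemma \ref{phi} and \eqref{triv} give $\mathcal{K}_N\ll R^{O(1)}$ uniformly in $N$. The first claim now follows from \eqref{kuz2}, \eqref{new} and $\kappa_\pi(0,0)\ge0$, and the third from \eqref{kuz} with $N=1$.

On $\mathcal{E}(p)$ we have $\mathcal{L}(\pi)=L(1,\sigma,\Ad)|L(1+3it,\sigma)|^2\gg(p(1+\|\mu_\pi\|))^{-\eps}$ by the standard lower bounds for $\GL(2)$, see \cite{HL, HR}. There are $O(pR^2)$ representations $\sigma$ with spectral parameter at most $R$, and the second claim follows. \qed

\section{Proof of Theorem \ref{thm1}}

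Put
$$\alpha=\tfrac12(\tfrac14-\delta),\qquad X_0=p^{3/2+\alpha},\qquad X_1=p^{3/2-\alpha}.$$
We write $Y\preccurlyeq Z$ if for each $\eps>0$ we have $Y\ll_{h,\delta,\eps}p^\eps(\m_1\m_2)^BZ$ once $A_0$ and $B$ are large in terms of $\delta$ and $\eps$.

We shall use that
\begin{equation}\label{Dbound}
\mathcal{D}_\pi(s)\ll\big(p(1+\|\mu_\pi\|)\big)^\eps\qquad(\pi\in\mathcal{X}(p),\ \Re s\ge1+\eps).
\end{equation}
This is a consequence of the bound
\begin{equation}\label{RS}
L(1+\eps,\sigma\times\tilde\sigma)\ll_\eps C(\sigma)^\eps
\end{equation}
for cuspidal $\sigma$ on $\GL(2)$ or $\GL(3)$ with analytic conductor $C(\sigma)$, see \cite{Br} or \cite[Theorem 2]{Li}. Indeed, let $t_\pi$ be the $k$-th power sum of the Satake parameters at a prime $\ell\ne p$. By \eqref{quot}, the coefficient of $k^{-1}\ell^{-ks}$ in $\log L(s,\pi,\sym)$ is $t_\pi^2-\overline{t_\pi}\ll1+|t_\pi|^2$, while that in $\log L(s,\pi\times\tilde\pi)$ is $|t_\pi|^2$. This settles the cuspidal case. For Eisenstein series we have $|t_\pi|\le|t_\sigma|+1$ with $\sigma$ cuspidal on $\GL(2)$, or else $|t_\pi|\le3$.

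\subsection{The approximate functional equation}

This step follows \cite[Section 6.1]{BC}. For $\pi\in\mathcal{B}(p)$ let
$$\Xi(u,\pi)=\frac{L^{(2)}(\frac12+u,\pi,\sym)}{L_2(\frac12-u,\tilde\pi,\sym)},\qquad\gamma(u,\mu)=\prod_{i\le j}\frac{\Gamma_\R(\frac12+u+\mu_i+\mu_j)}{\Gamma_\R(\frac12-u-\mu_i-\mu_j)}.$$
Then $\Xi(0,\pi)=L^*(1/2,\pi,\sym)$. By \eqref{quot} and Lemma \ref{ram}(b), the functional equation is
\begin{equation}\label{fe}
\Xi(-u,\pi)=\epsilon_\pi\,p^{3u}\gamma(u,\mu_\pi)\,\Xi(u,\tilde\pi).
\end{equation}
By \cite[Theorem 7]{Ba} the function $s(1-s)L^{(2p)}(s,\pi,\sym)$ is entire. So $(1-4u^2)\Xi(u,\pi)$ is holomorphic for $\Re u\ge0$. Define
$$Q(u,\mu)=\prod_{i\le j}\ \prod_{\substack{0\le k\le A_0\\k\text{ even}}}(\tfrac12-u+\mu_i+\mu_j+k),$$
$$G(u,\mu)=(1-4u^2)e^{u^2}Q(u,\mu)\frac{h(\mu)}{Q(0,\mu)},\qquad G^\vee(u,\mu)=G(-u,-\mu)\gamma(u,-\mu).$$

We call $\Psi(u,\mu)$ a \emph{weight} if $u\mapsto\Psi(u,\cdot)$ is a holomorphic map from $\Re u>0$ to $\mathcal{T}$ that decays rapidly in closed vertical strips. The zeros of $Q(0,\mu)$ are distinct lines on which $h$ vanishes, so $h/Q(0,\cdot)\in\mathcal{T}$ by Cauchy's estimates. For $\Re u\ge0$ and $|\Re\mu_j|<A_0/2$, the factor $Q(-u,\mu)$ cancels the poles of $\gamma(u,\mu)$, and the product grows polynomially by Stirling's formula. Hence $G$ and $G^\vee$ are weights.

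The same cancellation and \eqref{fe} show that $G(u,\mu_\pi)\Xi(u,\pi)$ is entire. Apart from the factor $e^{u^2}$, it is by \eqref{quot} a quotient of entire functions of order $1$, so it decays rapidly in vertical strips. Since $X_0X_1=p^3$, a contour shift and \eqref{fe} give
\begin{equation}\label{afe}
\begin{split}
h(\mu_\pi)L^*(\tfrac12,\pi,\sym)={}&\int_{(\frac12+\eps)}G(u,\mu_\pi)\,\Xi(u,\pi)X_0^u\frac{du}{2\pi iu}\\
&+\epsilon_\pi\int_{(\frac12+\eps)}G^\vee(u,\mu_{\tilde\pi})\,\Xi(u,\tilde\pi)X_1^u\frac{du}{2\pi iu}.
\end{split}
\end{equation}

Expanding into Schur polynomials, we obtain a finite sum
$$L_2(\tfrac12-u,\tilde\pi,\sym)^{-1}=\sum_{i,j}\xi_{ij}(u)\overline{A_\pi(2^i,2^j)}$$
with universal polynomials $\xi_{ij}$ in $2^u$. Here $\xi_{00}(u)=1+2^{6u-3}$, because $\bigwedge^k\sym\C^3$ has $\SL_3$-invariants only for $k=0,6$. By \eqref{D} and Lemma \ref{ram}(b), on the line of integration we have
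$$\Xi(u,\pi)=\big(1+O(1/p)\big)\,\zeta^{(2)}(\tfrac32+3u)\,\mathcal{D}_\pi(\tfrac12+u)\sum_{i,j}\xi_{ij}(u)\overline{A_\pi(2^i,2^j)}.$$
By \eqref{Dbound} and Lemma \ref{mass}, the term $O(1/p)$ contributes $\preccurlyeq pX_0^{1/2}$ to the moment.

For $\nu\in\{0,1\}$, $n\in\N^2$ and a weight $\Psi$ put
$$M_\nu(X;n,\Psi)=\sum_{\pi\in\mathcal{B}(p)}\frac{A_\pi(p^\nu,p^\nu)\overline{A_\pi(n)}}{L(1,\pi,\Ad)}\int_{(\frac12+\eps)}\mathcal{D}_\pi(\tfrac12+u)\Psi(u,\mu_\pi)X^u\frac{du}{2\pi iu}.$$
We insert \eqref{afe} into the moment, replace $\pi$ by $\tilde\pi$ in the second term, and apply \eqref{root}. Up to an error $\preccurlyeq pX_0^{1/2}$, the left side in Theorem \ref{thm1} equals
\begin{equation}\label{three}
\sum_{i,j}\Big(M_0(X_0;n_{ij},\Psi_{ij})+p^{-1/2}M_0(X_1;n_{ij}^\vee,\Psi_{ij}^\vee)-p^{1/2}M_1(X_1;n_{ij}^\vee,\Psi_{ij}^\vee)\Big),
\end{equation}
where $n_{ij}=(2^i\m_2,2^j\m_1)$, $n_{ij}^\vee=(2^i\m_1,2^j\m_2)$, and $\Psi_{ij},\Psi_{ij}^\vee$ are the products of $\xi_{ij}(u)\zeta^{(2)}(\frac32+3u)$ with $G,G^\vee$.

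From now on we fix one term $M_\nu=M_\nu(X;n,\Psi)$ in \eqref{three}. Thus $p\le X\le X_\nu$, $p\nmid n_1n_2$ and $n_1n_2\ll\m_1\m_2$.

\subsection{Completing the spectrum}

Let $H_x(\mu)=\int_{(2)}\Psi(u,\mu)x^{-u}\frac{du}{2\pi iu}$. Moving the contour, we see that
\begin{equation}\label{V}
\|(x\partial_x)^jH_x\|_k\ll V(x):=x^{-\eps}(1+x)^{-A}
\end{equation}
for any fixed $j,k,A$. We consider
\begin{equation}\label{S}
\mathfrak{S}_\nu=\sum_{(b,2p)=1}\ \sum_{c\text{ odd}}\frac{1}{(b^2c)^{1/2}}\,\mathcal{K}_p\big((p^\nu b^2,p^\nu c^2),n;H_{b^2c/X}\big).
\end{equation}
Note that $c$ is allowed to be divisible by $p$. By \eqref{kuz2} we have
$$p^2\mathfrak{S}_\nu=\int_{\mathcal{X}(p)}\overline{A_\pi(n)}\int_{(\frac12+\eps)}E_\pi(\tfrac12+u)\mathcal{D}_\pi(\tfrac12+u)\Psi(u,\mu_\pi)X^u\frac{du}{2\pi iu}\,d^*\pi$$
with
$$E_\pi(s)=L_p(1,\pi,\Ad)\sum_{j\ge0}\kappa_\pi(\nu,\nu+2j)p^{-js}.$$
Let $\Re s\ge1+\eps$. Proposition \ref{old} says that $|\kappa_\pi(\nu,\nu+2j)|\le p^j$, so $E_\pi(s)\ll1$ on $\mathcal{X}(1)$. On $\mathcal{B}(p)$ and $\mathcal{E}(p)$, formula \eqref{new} and Lemma \ref{ram}(a) give
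$$E_\pi(s)=A_\pi(p^\nu,p^\nu)+O(p^{-1-\nu/2})\ll p^{-\nu/2}.$$
We apply \eqref{Dbound} and Lemma \ref{mass} to $\mathcal{B}(p)$, $\mathcal{E}(p)$ and $\mathcal{X}(1)$ in turn, and obtain
\begin{equation}\label{complete}
p^2\mathfrak{S}_\nu-M_\nu\preccurlyeq X^{1/2}\big(p^2\cdot p^{-1-\nu/2}+p\cdot p^{-\nu/2}+1\big)\ll p^{1-\nu/2}X^{1/2}.
\end{equation}
So we may replace each $M_\nu$ in \eqref{three} by $p^2\mathfrak{S}_\nu$, again with an error $\preccurlyeq pX_0^{1/2}$.

\subsection{The diagonal term}

For $\nu=1$ there is no diagonal term in \eqref{S}, as $p\nmid n_1$. For $\nu=0$ it is $\preccurlyeq1$, so the diagonal parts of the middle terms in \eqref{three} are $\preccurlyeq p^{3/2}$. In the first terms, the condition $(b^2,c^2)=n_{ij}$ forces $i=j=0$, $\m_2=b^2$ and $\m_1=c^2$. Then $b^2c=(\m_1\m_2^2)^{1/2}$. The weight $\Psi_{00}$ is holomorphic for $\Re u>-1/6$, so a contour shift gives
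$$\int_{\Re\mu=0}H_x(\mu)\,d_{\rm spec}\mu=C+O(x^{1/6-\eps})$$
with
\begin{equation}\label{C}
C=\frac98\,\zeta^{(2)}\Big(\frac32\Big)\int_{\Re\mu=0}h(\mu)\,d_{\rm spec}\mu.
\end{equation}
Taking $x=b^2c/X_0$, we get the main term of Theorem \ref{thm1} with an error $\preccurlyeq p^{7/4}$.

\subsection{The $w_4$ and $w_5$ terms}

We denote the contributions of $\Sigma_4,\Sigma_5,\Sigma_6$ to \eqref{S}, for a fixed choice of signs, by $\mathfrak{S}_{\nu,4},\mathfrak{S}_{\nu,5},\mathfrak{S}_{\nu,6}$. They converge absolutely by Lemma \ref{phi}, \eqref{triv} and \eqref{V}.

We use two elementary facts. First, for fixed $a\ge0$ and large $A$ we have
\begin{equation}\label{count}
\sum_{b,c}(b^2c)^{a-1/2}V(b^2c/X)\ll X^{a+1/2},
\end{equation}
and the same holds with an integral over $c>0$. Secondly, let $K$ have period $q$, and let $F$ be smooth and decay sufficiently fast together with its first $j\ge2$ derivatives. Poisson summation modulo $2q$, with $j$ integrations by parts at the non-zero frequencies, gives
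\begin{equation}\label{poisson}
\sum_{c\text{ odd}}K(c)F(c)\ll_j|\E_cK(c)|\int|F|+\|K\|_\infty\,q^j\int|F^{(j)}|.
\end{equation}
To apply this to sums over $c\ge1$, we fix a smooth function $\omega$ that is $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$.

In $\Sigma_4$ the pair $(D_1,D_2)$ is determined by $d=D_1/D_2$, which is a multiple of $p$. The argument of $\Phi_4$ is $\pm n_1^2n_2b^2/(c^2d^3)$. From $|\tilde S|\le D_1D_2$, Lemma \ref{phi} with $a=3$, and \eqref{count}, we get
\begin{equation}\label{S4}
\mathfrak{S}_{\nu,4}\preccurlyeq p^{-3}X^{3/2}.
\end{equation}

In $\Sigma_5$ put $d=D_2/D_1$. Then $D_1=p^\nu D$, where $D=b^2d/n_2$ must be an integer. The argument of $\Phi_5$ is $\pm T^3$ with
$$T=\frac{(n_1n_2^2)^{1/3}(c/b)^{2/3}}{d},\qquad\text{so that}\qquad\frac{dT}{c}=\Big(\frac{n_1n_2^2}{b^2c}\Big)^{1/3}.$$
Define
$$K(c)=\frac{\tilde S(\pm n_1,b^2,c^2;D,dD)}{dD^2},\qquad F(c)=\frac{\omega(c)}{(b^2c)^{1/2}}\Phi_5(\pm T^3;H_{b^2c/X}),$$
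and let $\mathcal{R}(d)$ be the sum of $K(c)F(c)$ over odd $c$ and over $b$ with $(b,2p)=1$ and $n_2\mid b^2d$. For $\nu=0$ the condition $p\mid D_1$ means $p\mid d$, and for $\nu=1$ we use Lemma \ref{ppart}(a). This gives
\begin{equation}\label{R}
\mathfrak{S}_{0,5}=\sum_{p\mid d}\mathcal{R}(d),\qquad\mathfrak{S}_{1,5}=-\frac1p\sum_{p\nmid d}\mathcal{R}(d).
\end{equation}

The function $K$ has period $d$ and $|K|\le1$. Its mean is $\ll n_1n_2(b^2d^3)^{-1/2+\eps}$ by Lemma \ref{mean}(a). By Lemma \ref{phi} and \eqref{V} we have
$$F^{(j)}(c)\ll(b^2c)^{-1/2}V(b^2c/X)\,T^a(T/c)^j$$
for any fixed $a>-1/2$. We apply \eqref{poisson} with $j=6$, taking $a=-1/2+4\eps$ in the first term and $a=2$ in the second. The result is
\begin{align*}
\mathcal{R}(d)&\preccurlyeq\frac1{d^{1+\eps}}\sum_b\frac1{b^{5/3}}\int_{1/2}^\infty\frac{V(b^2c/X)}{c^{5/6-3\eps}}\,dc+\frac1{d^2}\sum_b\int_{1/2}^\infty\frac{V(b^2c/X)}{(b^2c)^{7/6}}\,dc\ll\frac{X^{1/6+3\eps}}{d^{1+\eps}}.
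\end{align*}
By \eqref{R}, for both values of $\nu$ we conclude
\begin{equation}\label{S5}
\mathfrak{S}_{\nu,5}\preccurlyeq p^{-1}X^{1/6}.
\end{equation}

\subsection{The long Weyl element}

Write $D_1=pd_1$ and $D_2=pd_2$. In the notation of Lemma \ref{phi},
$$T_1=\frac{(n_1n_2^2b^4c^2)^{1/3}}{p^{1-\nu}d_1},\qquad T_2=\frac{(n_1^2n_2b^2c^4)^{1/3}}{p^{1-\nu}d_2}.$$
We estimate the terms with $p\mid d_1$ by \eqref{triv}, \eqref{count} and Lemma \ref{phi} with $a_1=12/\alpha$ and $a_2=2$. Since $X\le X_\nu$ implies $X^{2/3}p^{\nu-2}\le p^{-2\alpha/3}$, they contribute
$$\preccurlyeq X^{19/6}(X^{2/3}p^{\nu-2})^{12/\alpha}\le p^{-1}.$$
If $\nu=1$, all other terms vanish by Lemma \ref{ppart}(b), because $p\mid m_1$.

If $\nu=0$, the same lemma shows that the other terms add up to
$$\frac1p\sum_{p\nmid d_1d_2}\ \sum_{(b,2p)=1}\ \sum_{c\text{ odd}}K(c)F(c),$$
where now
$$K(c)=\frac{S^{(1)}(\eta_2\bar pn_2,\eta_1\bar pn_1,b^2,c^2;d_1,d_2)}{d_1d_2},$$
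$$F(c)=\frac{\omega(c)}{(b^2c)^{1/2}}\Phi_6\Big(-\frac{\eta_2b^2n_2d_2}{pd_1^2},-\frac{\eta_1c^2n_1d_1}{pd_2^2};H_{b^2c/X}\Big).$$
The function $K$ has period $d_2$ and $|K|\le\tau(d_2)$. Its mean is $\ll n_1(d_1,d_2)d_2^{-1+\eps}$ by Lemma \ref{mean}(b). For any fixed $a_1,a_2>0$, Lemma \ref{phi} and \eqref{V} give
$$F^{(j)}(c)\ll(b^2c)^{-1/2}V(b^2c/X)\,T_1^{a_1}T_2^{a_2}(T_2/c)^j,\qquad\text{where}\qquad\frac{d_2T_2}{c}=\frac{(n_1^2n_2b^2c)^{1/3}}{p}.$$
We apply \eqref{poisson} with $j=15$ and then \eqref{count}. In the first term we take $a_1=1+\eps$ and $a_2=2\eps$, and obtain a total of
$$\preccurlyeq\frac{X^{7/6}}{p^2}\sum_{d_1,d_2}\frac{(d_1,d_2)}{(d_1d_2)^{1+\eps}}\ll\frac{X^{7/6}}{p^2}.$$
In the second term we take $a_1=a_2=2$. As $T_1T_2=n_1n_2b^2c^2/(p^2d_1d_2)$ and $X\le p^2$, its total is
$$\preccurlyeq\frac{X^{9/2}}{p^5}\Big(\frac{X^{1/3}}{p}\Big)^{15}\sum_{d_1,d_2}\frac{\tau(d_2)}{(d_1d_2)^2}\ll\frac1p.$$
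Therefore
\begin{equation}\label{S6}
\mathfrak{S}_{0,6}\preccurlyeq p^{-2}X^{7/6},\qquad\mathfrak{S}_{1,6}\preccurlyeq p^{-1}.
\end{equation}

By \eqref{S4}, \eqref{S5} and \eqref{S6}, the off-diagonal terms contribute
$$\preccurlyeq\big(p^{-1}X_0^{3/2}+pX_0^{1/6}+X_0^{7/6}\big)+p^{1/2}\big(p^{-1}X_1^{3/2}+pX_1^{1/6}+p\big)\ll p^{7/4+7\alpha/6}$$
to \eqref{three}. The earlier errors $pX_0^{1/2}$ and $p^{7/4}$ are smaller. Since $2-\delta=7/4+2\alpha$, Theorem \ref{thm1} follows on taking $\eps=\alpha/2$ in the definition of $\preccurlyeq$. \qed

\end{document}
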